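\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\newcommand{\RR}{\mathbb R}
\newcommand{\pts}{\mathcal P}
\newcommand{\ctrs}{\mathcal Q}
\newcommand{\circs}{\mathcal C}
\newcommand{\bis}{\mathcal B}
\newcommand{\sets}{\mathcal X}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\eps}{\varepsilon}

\title{Distinct Distances with Strictly Convex Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, under every strictly convex norm, every set of $n$ points in the plane contains a point that determines $\Omega(n^{4/5})$ distinct distances. This bound was known only under assumptions on the bisectors of the norm, and the general bound was $\Omega(n^{3/4})$. Our argument also bounds the number of isosceles triangles by $O(n^{11/5})$ and applies to compact Riemannian surfaces. For $\ell_p$ norms with arbitrary real $p>1$, it raises the distinct distances bound from $\Omega(n^{5/6})$ to $\Omega(n^{6/7})$.
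\end{abstract}

\section{Introduction}

The \emph{distinct distances problem} goes back to a 1946 paper of Erd\H os \cite{Erd46}, who asked how few distances $n$ points in $\RR^2$ can span. A square grid spans $\Theta(n/\sqrt{\log n})$ distances, and Guth and Katz \cite{GK15} showed that every set spans $\Omega(n/\log n)$.

For a point $u$ and a finite set $\pts$, let $D(u,\pts)$ be the number of distinct nonzero distances from $u$ to the points of $\pts$. A stronger form of the problem asks for a single point $u\in\pts$ with large $D(u,\pts)$. Sz\'ekely \cite{Szek97} used crossing numbers to find a point with $D(u,\pts)=\Omega(n^{4/5})$. Solymosi and T\'oth \cite{SoTo01} reached $\Omega(n^{6/7})$, and a recent preprint \cite{OAI26} obtains $n^{1-\eps}$ for every $\eps>0$.

All of these results concern the Euclidean norm. The question makes sense for every norm, and the answer depends on the shape of the unit circle. If the unit circle contains a line segment, then the minimum number of distances is $\Theta(\sqrt n)$ (see \cite[Section 2.2]{Gar04}). The remaining norms are called \emph{strictly convex}, and they are the subject of this paper. Throughout, a \emph{circle} is the set of points at a fixed positive distance from a center. The \emph{bisector} $\bis(u,v)$ of two distinct points is the set of points equidistant from them.

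\parag{New bounds for strictly convex norms.}
Two circles of a strictly convex norm meet at most twice. The incidence bound of Clarkson et al.\ \cite{CEGSW90} for such curves yields $\Omega(n^{3/4})$ distinct distances. To our knowledge, this is the best previous bound that covers all strictly convex norms. Even the stronger incidence bound for Euclidean circles in \cite{JJMT24} would lead only to the exponent $7/9$. Garibaldi \cite{Gar04} recovered Sz\'ekely's exponent for norms with well-behaved bisectors.

\begin{theorem}[Garibaldi] \label{th:Garibaldi}
Consider a strictly convex norm whose unit circle has finitely many axes of symmetry. Assume that any two bisectors that are not lines meet in a bounded number of points. Then every set of $n$ points in $\RR^2$ spans $\Omega(n^{4/5})$ distinct distances.
\end{theorem}

Later work obtained larger exponents for smaller classes of norms. The Polymath REU paper \cite{Poly20} proved the bound $\Omega(n^{6/7-\eps})$ for $\ell_p$ norms with integer $p>1$. MacArthur and Sheffer \cite{MS26} proved the same bound for semi-algebraic norms, and the bound $\Omega(n^{5/6})$ for norms definable in an o-minimal structure. In both cases they assume that non-line bisectors have finite intersections.

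In a general strictly convex norm, two non-line bisectors may share infinitely many points. This leaves the question of whether Sz\'ekely's bound requires any assumption on bisectors. We show that it does not.

\begin{theorem} \label{th:Main}
Let $\pts$ be a set of $n\ge 2$ points in $\RR^2$. Under any strictly convex norm, some point $u\in\pts$ satisfies
\[ D(u,\pts)=\Omega\left(n^{4/5}\right). \]
The implied constant does not depend on the norm.
\end{theorem}

Thus, Sz\'ekely's bound holds for a norm if and only if the norm is strictly convex. We do not expect the exponent $4/5$ to be optimal, and we do not decide whether every strictly convex norm forces $n^{1-o(1)}$ distances.

Theorem \ref{th:Main} is a consequence of an incidence bound for circles with few centers. We write $I(\pts,\circs)$ for the number of pairs $(u,\gamma)\in\pts\times\circs$ with $u\in\gamma$. In the next two statements, the implied constants are again absolute.

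\begin{theorem} \label{th:Rich}
Fix a strictly convex norm and an integer $r\ge 3$. Let $\pts$ be a set of $n$ points and let $\ctrs$ be a set of $m$ points, both in $\RR^2$. Let $\circs$ be a set of circles, each centered at a point of $\ctrs$ and containing at least $r$ points of $\pts$. Then
\[ I(\pts,\circs)=O\left(\left(1+\sqrt{\frac mr}\right)\left(\frac{n^2}{r^2}+n\right)\right). \]
\end{theorem}

\begin{corollary} \label{co:Applications}
Fix a strictly convex norm and a set $\pts$ of $n$ points in $\RR^2$. \\[2mm]
(a) Every set $\ctrs$ of $m$ points, with $2\le m\le n$, contains a point $b$ such that
\[ D(b,\pts)=\Omega\left(\min\left\{m^{1/2}n^{1/2},\ m^{1/5}n^{3/5}\right\}\right). \]
(b) The set $\pts$ spans $O(n^{11/5})$ isosceles triangles.
\end{corollary}

When $m\le n^{1/3}$, the bound in part (a) is $\Omega(\sqrt{mn})$. A Euclidean construction of Elekes \cite{Ele95} shows that this cannot be improved, and the matching Euclidean lower bound is due to Mathialagan \cite{Math21}. Part (b) improves the bound $O(n^{7/3})$, which the argument of Pach and Sharir \cite{PS92} gives for every strictly convex norm. Stronger bounds on isosceles triangles are known for the Euclidean norm (see \cite{PT02}).

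Our starting point is the main idea of \cite{Poly20}. Parallel edges in Sz\'ekely's multigraph correspond to points on a bisector, so they can be removed by an incidence bound whenever a bisector determines its pair of points. For a general norm, we regain this property by fixing one point of the pair, as in \cite{PS92}. We then look at consecutive triples on a circle, as in \cite{SoTo01}. On its own, this only reproduces the exponent $3/4$. The new step is to show that the centers of typical parallel edges lie in a thin wedge. If every point determines at most $t$ distances, then the incidence bound is needed only for sets of $O(t)$ points, rather than for all $n$ points.

The wedge argument is related to the partial orders of Pach, Rubin, and Tardos \cite{PRT21}. A decomposition into tubes plays a similar role in the work of Guth, Iosevich, Ou, and Wang \cite{GIOW20} on Falconer's problem, whose threshold $5/4$ is the continuous counterpart of our exponent.

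\parag{Definable norms and surfaces.}
The same localization can be combined with a stronger incidence bound for bisectors, when one is available.

\begin{theorem} \label{th:Definable}
Consider a strictly convex norm that is definable in an o-minimal structure, and for which any two non-line bisectors have a finite intersection. Then every set $\pts$ of $n\ge 2$ points in $\RR^2$ contains a point $u$ with
\[ D(u,\pts)=\Omega\left(n^{6/7}\right), \]
where the implied constant depends on the norm.
\end{theorem}

This strengthens both distance bounds of \cite{MS26}. As noted there, the assumptions hold for the $\ell_p$ norm for every real $p>1$.

The proof of Theorem \ref{th:Main} makes no use of translations, so it also works for geodesic distances. The Falconer problem on surfaces was studied by Iosevich, Liu, and Xi \cite{ILX22}.

\begin{corollary} \label{co:Surfaces}
Let $M$ be a smooth compact connected Riemannian surface without boundary. Under the geodesic distance, every set $\pts$ of $n\ge 2$ points in $M$ contains a point $u$ with $D(u,\pts)=\Omega_M(n^{4/5})$.
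\end{corollary}

In the other direction, MacArthur and Sheffer \cite{MS26} ask whether a strictly convex norm whose unit circle is not an ellipse can admit sets with $o(n)$ distances. A simple example shows that it can.

\begin{proposition} \label{pr:Example}
There is a strictly convex norm whose unit circle is not an ellipse, and under which, for every $n\ge 2$, some set of $n$ points spans $O(n/\sqrt{\log n})$ distinct distances.
\end{proposition}

Section \ref{sec:General} contains the proofs of Theorem \ref{th:Rich}, Corollary \ref{co:Applications}, and Theorem \ref{th:Main}. The other three results are proved in Section \ref{sec:Further}.

\section{Arbitrary strictly convex norms} \label{sec:General}

In this section we fix a strictly convex norm and denote its distance function by $d$. We write $xy$ for the line through two distinct points and $[x,y]$ for the closed segment between them. Strict convexity means that
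\begin{equation} \label{eq:Strict}
d(x,z)=d(x,y)+d(y,z) \quad\text{ if and only if }\quad y\in[x,z].
\end{equation}
Every circle is a simple closed curve that meets each ray from its center exactly once. We begin with the tools for the proof.

\parag{Pairs of circles.}
The following fact is classical (see the survey \cite{MSW01}). We give a proof that also applies on surfaces.

\begin{lemma} \label{le:TwoCircles}
Two distinct circles have at most two common points. If they have two common points $u$ and $v$, then $u$ and $v$ lie strictly on opposite sides of the line through the centers.
\end{lemma}
\begin{proof}
Distinct concentric circles are disjoint, so we may assume that the centers $b$ and $b'$ are distinct. It suffices to show that a closed half-plane $H$ bounded by $bb'$ contains at most one common point. Suppose that it contains two, $u$ and $v$. These points lie on different rays from $b$, and also on different rays from $b'$.

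For $x\in H\setminus\{b\}$, let $\alpha(x)\in[0,\pi]$ be the angle at $b$ between the rays towards $b'$ and towards $x$. We may assume that $\alpha(v)<\alpha(u)$. Then the ray from $b$ through $v$ meets $[b',u]$ at some point $x$. Indeed, if $\alpha(u)=\pi$ then we may take $x=b$. Otherwise, $\alpha$ changes continuously from $0$ to $\alpha(u)$ along $[b',u]$.

Assume first that $x\in[b,v]$. Then
\begin{align*}
d(b,v)+d(b',u)&=\big(d(b,x)+d(x,u)\big)+\big(d(b',x)+d(x,v)\big)\\
&\ge d(b,u)+d(b',v).
\end{align*}
The first and last expressions are equal, so \eqref{eq:Strict} gives $x\in[b,u]$ and $x\in[b',v]$. Hence $x$ lies both in $[b,u]\cap[b,v]=\{b\}$ and in $[b',u]\cap[b',v]=\{b'\}$, which is impossible.

Otherwise, $v\in[b,x]$. Then
\[ d(b,v)+d(v,b')\le d(b,x)+d(x,b')\le d(b,u)+d(u,x)+d(x,b')=d(b,u)+d(u,b'). \]
Again the first and last expressions are equal, so $u\in[b,x]$. This places $u$ and $v$ on the same ray from $b$, a contradiction.
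\end{proof}

\parag{Wedges.}
Two distinct lines through a point divide the plane into four sectors. A \emph{double wedge} is the union of two opposite sectors. For points $b,u,v$, let $W(b;u,v)$ be the union of all lines through $b$ that meet $[u,v]$.

Let $\chi(x,y,z)$ be $1$ if the triple $x,y,z$ is oriented counterclockwise, $-1$ if it is oriented clockwise, and $0$ if it is collinear. This value is unchanged by a cyclic shift of the three points.

\begin{lemma} \label{le:Wedge}
Let $b$ and $b'$ be distinct points of $\bis(u,v)$. Then the lines $ub$ and $ub'$ are distinct, and one of the two closed double wedges that they bound is contained in $W(b;u,v)\cup W(b';u,v)$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:TwoCircles}, the line $bb'$ does not contain $u$, and it meets $[u,v]$ at a point $q$. The first fact shows that $ub\neq ub'$. If $q=b$, then $W(b;u,v)$ is the whole plane and we are done. The same holds for $b'$, so we assume that $q\notin\{b,b'\}$. Set $\sigma=1$ if $b$ and $b'$ lie on the same ray from $q$, and $\sigma=-1$ otherwise.

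Let $c$ be a point outside of $W(b;u,v)\cup W(b';u,v)$. Neither of the lines $cb$ and $cb'$ meets $[u,q]$. Therefore,
\[ \chi(u,c,b)=\chi(q,c,b)\neq 0 \quad\text{ and }\quad \chi(u,c,b')=\chi(q,c,b')\neq 0. \]
Since $q,b,b'$ are collinear, $\chi(q,c,b)\chi(q,c,b')=\sigma$. It follows that
\[ \chi(u,c,b)\chi(u,c,b')=\sigma. \]
The points $c$ that satisfy this equation form one of the open double wedges bounded by $ub$ and $ub'$. The complement of that set is the required closed double wedge.
\end{proof}

\parag{Sz\'ekely's multigraph.}
The \emph{crossing number} $\crs(G)$ of a multigraph $G$ is the smallest number of crossings between edges in a plane drawing of $G$.

\begin{lemma}[Sz\'ekely \cite{Szek97}] \label{le:Crossing}
Let $G$ be a multigraph with $n$ vertices and $e$ edges, in which any two vertices are joined by at most $k$ edges. Then either $e\le 5kn$ or
\[ \crs(G)=\Omega\left(\frac{e^3}{kn^2}\right). \]
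\end{lemma}

Let $\pts,\ctrs,\circs,$ and $r$ be as in Theorem \ref{th:Rich}, and write $I=I(\pts,\circs)$. The points of $\pts$ cut each circle of $\circs$ into closed arcs. Let $G$ be the multigraph with vertex set $\pts$ whose edges are these arcs. It has exactly $I$ edges. By Lemma \ref{le:TwoCircles},
\begin{equation} \label{eq:CrossingUpper}
\crs(G)\le 2\binom{|\circs|}{2}\le \frac{I^2}{r^2}.
\end{equation}
The \emph{center} of an edge is the center of its circle. Since $r\ge 3$, distinct edges with the same two endpoints have distinct centers.

We set
\[ w=\left\lceil 32m/r\right\rceil. \]
An edge with endpoints $u,v$ and center $b$ is \emph{narrow} if $W(b;u,v)$ contains at most $w$ points of $\ctrs$. Otherwise, it is \emph{wide}. Let $N(u,v)\subseteq\bis(u,v)$ be the set of centers of the narrow edges between $u$ and $v$. The number of such edges is $|N(u,v)|$.

Rotate a line about a point $u$ through half a turn, and list the points of $\ctrs\setminus\{u\}$ as the line passes them. Points that are passed simultaneously may be listed in any order. We call the resulting cyclic list an \emph{angular order at $u$}. The number of \emph{steps} between two entries of a cyclic list is counted along the shorter way around.

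\begin{lemma} \label{le:Narrow}
(a) At most $I/8$ edges of $G$ are wide. \\
(b) In every angular order at $u$, any two points of $N(u,v)$ are fewer than $2w$ steps apart. \\
(c) If $u,v,v'\in\pts$ are distinct, then $|N(u,v)\cap N(u,v')|\le 1$.
\end{lemma}
\begin{proof}
(a) Let $\gamma\in\circs$ have center $b$. A line that meets $[u,v]$ also meets every arc from $u$ to $v$. A line through $b$ meets $\gamma$ in two points, and so it meets at most four edges on $\gamma$. Hence, each point of $\ctrs\setminus\{b\}$ lies in $W(b;u,v)$ for at most four of these edges. Each wide edge accounts for at least $w$ points of $\ctrs\setminus\{b\}$. The number of wide edges on $\gamma$ is therefore at most
\[ 4m/w\le r/8\le|\gamma\cap\pts|/8. \]
Summing over $\circs$ gives the claim.

(b) Let $b,b'\in N(u,v)$ be distinct. The closed double wedge from Lemma \ref{le:Wedge} contains at most $2w$ points of $\ctrs\setminus\{u\}$. These points are consecutive in the angular order, and they include $b$ and $b'$.

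(c) Two points in the intersection would be the centers of two circles through $u,v,$ and $v'$. This contradicts Lemma \ref{le:TwoCircles}.
\end{proof}

With these tools we can prove the incidence bound, which we repeat for convenience.
\vspace{2mm}

\noindent{\bf Theorem \ref{th:Rich}.}
\emph{Fix a strictly convex norm and an integer $r\ge 3$. Let $\pts$ be a set of $n$ points and let $\ctrs$ be a set of $m$ points, both in $\RR^2$. Let $\circs$ be a set of circles, each centered at a point of $\ctrs$ and containing at least $r$ points of $\pts$. Then}
\[ I(\pts,\circs)=O\left(\left(1+\sqrt{\frac mr}\right)\left(\frac{n^2}{r^2}+n\right)\right). \]

\begin{proof}
Let $G$, $I$, and $w$ be as above, and set
\[ k=\left\lceil\sqrt{288w}\right\rceil=O\left(1+\sqrt{m/r}\right). \]
A narrow edge between $u$ and $v$ is \emph{heavy} if $|N(u,v)|\ge k$, and \emph{light} otherwise. We show that a quarter of all edges are light, and then apply Lemma \ref{le:Crossing} to those edges.

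\parag{Consecutive heavy edges.}
For each incidence $(u,\gamma)$, exactly two edges on $\gamma$ end at $u$. We call the incidence \emph{bad} if both of them are heavy.

Fix $u\in\pts$. Let $A_u$ be the set of centers of the circles of $\circs$ through $u$. The points of $A_u$ correspond bijectively to the incidences at $u$, so $\sum_u|A_u|=I$. Take an angular order at $u$ and delete the entries that are not in $A_u$. Each set $N(u,v)$ is contained in $A_u$. Deleting entries cannot increase the number of steps between two remaining ones, so Lemma \ref{le:Narrow}(b) still holds.

Cut this list into $\lceil|A_u|/(2w)\rceil$ blocks, each consisting of at most $2w$ consecutive entries. For a block $X$, let $X^+$ be the set of entries that are fewer than $2w$ steps from some entry of $X$. Then $|X^+|\le\min\{6w,|A_u|\}$. There is at most one block when $|A_u|\le 2w$, and there are at most $|A_u|/w$ blocks otherwise. In both cases,
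\begin{equation} \label{eq:Blocks}
\sum_X|X^+|\le 6|A_u|.
\end{equation}

Fix a block $X$. Let $V$ be the set of points $v\in\pts\setminus\{u\}$ such that $|N(u,v)|\ge k$ and $N(u,v)$ meets $X$. By Lemma \ref{le:Narrow}(b), we have $N(u,v)\subseteq X^+$ for every $v\in V$. By Lemma \ref{le:Narrow}(c), the union of any $j\le k$ of these sets has size at least
\[ jk-\binom j2\ge\frac{jk}{2}. \]
Since $k^2/2>6w\ge|X^+|$, we must have $|V|<k$. Taking $j=|V|$ then gives $|V|\le 2|X^+|/k$.

Suppose that $b\in X$ corresponds to a bad incidence $(u,\gamma)$. Let $v$ and $v'$ be the two neighbors of $u$ along $\gamma$, which are distinct since $r\ge 3$. Then $v,v'\in V$ and $b\in N(u,v)\cap N(u,v')$. By Lemma \ref{le:Narrow}(c), the pair $\{v,v'\}$ determines $b$. The number of such points $b$ is thus at most
\[ \binom{|V|}{2}\le\frac{2|X^+|^2}{k^2}\le\frac{12w|X^+|}{288w}=\frac{|X^+|}{24}. \]
By \eqref{eq:Blocks}, there are at most $|A_u|/4$ bad incidences at $u$. Summing over $u$, at most $I/4$ incidences are bad.

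\parag{Completing the proof.}
Every edge belongs to two incidences, one at each endpoint. By Lemma \ref{le:Narrow}(a), at most $I/4$ incidences have a wide edge. At least $I/2$ incidences are therefore not bad and have no wide edge. Each of these has a light edge, so there are at least $I/4$ light edges.

Any two vertices are joined by fewer than $k$ light edges. We apply Lemma \ref{le:Crossing} to the multigraph of light edges and compare with \eqref{eq:CrossingUpper}. This shows that either $I\le 20kn$ or
\[ \frac{I^3}{kn^2}=O\left(\frac{I^2}{r^2}\right). \]
In both cases $I=O(k(n^2/r^2+n))$, as asserted.
\end{proof}

We next derive the two applications. Theorem \ref{th:Main} is the case $\ctrs=\pts$ of part (a).
\vspace{2mm}

\noindent{\bf Corollary \ref{co:Applications}.}
\emph{Fix a strictly convex norm and a set $\pts$ of $n$ points in $\RR^2$. \\[2mm]
(a) Every set $\ctrs$ of $m$ points, with $2\le m\le n$, contains a point $b$ such that}
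\[ D(b,\pts)=\Omega\left(\min\left\{m^{1/2}n^{1/2},\ m^{1/5}n^{3/5}\right\}\right). \]
\emph{(b) The set $\pts$ spans $O(n^{11/5})$ isosceles triangles.}

\begin{proof}
(a) Let $t=\max_{b\in\ctrs}D(b,\pts)$ and $r=\lfloor(n-1)/(2t)\rfloor$. If $r<3$, then $t>(n-1)/6$ and there is nothing to prove. We thus assume that $r\ge 3$, so $r=\Theta(n/t)$.

Fix two points of $\ctrs$. Every other point of $\pts$ lies on one of at most $t$ circles around the first and on one of at most $t$ circles around the second. Lemma \ref{le:TwoCircles} gives $n-2\le 2t^2$, so $n=O(t^2)$.

Let $\circs$ be the set of all circles that are centered in $\ctrs$ and contain at least $r$ points of $\pts$. For each $b\in\ctrs$, the other circles around $b$ contain at most $tr\le(n-1)/2$ points of $\pts$ in total. Hence,
\begin{equation} \label{eq:ManyIncidences}
I(\pts,\circs)\ge m(n-1)/2.
\end{equation}
Theorem \ref{th:Rich} now gives
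\[ mn=O\left(\left(1+\sqrt{mt/n}\right)t^2\right)=O\left(t^2+m^{1/2}n^{-1/2}t^{5/2}\right). \]
If the first term dominates, then $t=\Omega(m^{1/2}n^{1/2})$. Otherwise, $t=\Omega(m^{1/5}n^{3/5})$.
\vspace{2mm}

(b) The number of isosceles triangles is at most $\sum_\gamma\binom{|\gamma\cap\pts|}{2}$, where $\gamma$ ranges over the circles centered in $\pts$. These circles form $n(n-1)$ incidences with $\pts$. Set $r_0=3\lceil n^{1/5}\rceil$. The circles with fewer than $r_0$ points contribute $O(r_0n^2)=O(n^{11/5})$ to the sum.

Let $r=2^jr_0\le n$ for an integer $j\ge 0$. By Theorem \ref{th:Rich} with $m=n$, the circles with at least $r$ and fewer than $2r$ points contribute
\[ O\left(r\cdot\sqrt{\frac nr}\left(\frac{n^2}{r^2}+n\right)\right)=O\left(\frac{n^{5/2}}{r^{3/2}}+n^{3/2}r^{1/2}\right). \]
Summing over $j$ gives $O(n^{5/2}r_0^{-3/2}+n^2)=O(n^{11/5})$.
\end{proof}

\section{Definable norms and surfaces} \label{sec:Further}

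This section contains the proofs of Theorem \ref{th:Definable}, Corollary \ref{co:Surfaces}, and Proposition \ref{pr:Example}. The first of these needs two more tools.

\parag{Bisectors of definable norms.}
We use o-minimality only through the following results of MacArthur and Sheffer \cite[Theorem 1.6, Corollary 2.6, and Lemma 4.1]{MS26}.

\begin{lemma} \label{le:DefinableBisectors}
Consider a norm as in Theorem \ref{th:Definable}, whose unit circle is not an ellipse. \\[2mm]
(a) If two distinct unordered pairs of points have the same bisector, then this bisector is a line. \\
(b) The bisectors that are lines have finitely many directions. \\
(c) For every finite point set $X$ and every finite set $\Gamma$ of non-line bisectors,
\[ I(X,\Gamma)=O\left(|X|^{4/7}|\Gamma|^{6/7}+|X|+|\Gamma|\right). \]
\end{lemma}

\parag{Covering the angular orders.}
In Section \ref{sec:General}, each vertex had its own blocks. To benefit from Lemma \ref{le:DefinableBisectors}(c), we need sets that serve many vertices at once. We obtain them from the cutting lemma of Chazelle and Friedman \cite{CF90}. It states that, given $n$ lines and $1\le R\le n$, the plane can be divided into $O(R^2)$ possibly unbounded triangles, such that the interior of each meets at most $n/R$ of the lines.

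In the next lemma, angular orders are taken with $\ctrs=\pts$. A \emph{run} is a set of consecutive entries.

\begin{lemma} \label{le:Cover}
Let $\pts$ be a set of $n$ points in $\RR^2$ and let $1\le t\le n$. Then there is a family $\sets$ of $O(n^2/t^2)$ subsets of $\pts$, each of size $O(t)$, with the following property. For every $u\in\pts$, some angular order at $u$ can be cut into $s_u$ runs, each contained in a member of $\sets$, where
\[ \sum_{u\in\pts}s_u=O(n^2/t). \]
\end{lemma}
\begin{proof}
Choose coordinates in which no two points of $\pts$ lie on a vertical line. Perturb the points so that no three are collinear, while preserving all strict inequalities between slopes of connecting lines. Sorting the points $b$ by the slope of the perturbed line $ub$ gives an angular order at $u$ for the original set. We may thus work with the perturbed points.

Associate with each point $p=(p_x,p_y)$ the line $p^*$ defined by $y=p_xx-p_y$. No three of these lines are concurrent, and the $x$-coordinate of $u^*\cap b^*$ is the slope of $ub$. Apply the cutting lemma with $R=n/t$. For each closed triangle $\Delta$, let $X_\Delta$ be the set of points $p\in\pts$ such that $p^*$ meets $\Delta$. A line that meets $\Delta$ and misses its interior contains a side or a corner of $\Delta$. Hence, $|X_\Delta|\le t+9$. Let $\sets$ consist of the sets $X_\Delta$.

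Fix $u\in\pts$. The triangles $\Delta$ with $u\in X_\Delta$ cover $u^*$ by intervals. The points $u^*\cap b^*$ appear along $u^*$ in the angular order, and $b\in X_\Delta$ whenever $u^*\cap b^*\in\Delta$. Going from left to right, we can therefore cut the order into runs so that each run lies in a set $X_\Delta$ and each interval is used at most once. This gives
\[ \sum_u s_u\le\sum_\Delta|X_\Delta|=O(n^2/t). \qedhere \]
\end{proof}

We now return to definable norms.
\vspace{2mm}

\noindent{\bf Theorem \ref{th:Definable}.}
\emph{Consider a strictly convex norm that is definable in an o-minimal structure, and for which any two non-line bisectors have a finite intersection. Then every set $\pts$ of $n\ge 2$ points in $\RR^2$ contains a point $u$ with}
\[ D(u,\pts)=\Omega\left(n^{6/7}\right), \]
\emph{where the implied constant depends on the norm.}

\begin{proof}
If the unit circle is an ellipse, then a linear map reduces the claim to the Euclidean bound of Solymosi and T\'oth \cite{SoTo01}. We may thus use Lemma \ref{le:DefinableBisectors}.

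Let $t=\max_{u\in\pts}D(u,\pts)$. We may assume that $n$ is large and that $t\le n^{6/7}$. By Theorem \ref{th:Main}, $t$ is also large. Set $\ctrs=\pts$, and define $r$ and $\circs$ as in the proof of Corollary \ref{co:Applications}(a). Let $G$, $I$, $w$, and $N(u,v)$ be as in Section \ref{sec:General}. Then $|\circs|\le nt$ and $w=O(t)$, and \eqref{eq:ManyIncidences} gives $I=\Theta(n^2)$.

We delete four sets of edges from $G$, each of size at most $I/8$. The sets $N(u,v)$ always refer to the original multigraph. The first deleted set consists of the wide edges, which are few enough by Lemma \ref{le:Narrow}(a).

\parag{Edges with a line bisector.}
Consider an edge with endpoints $u,v$ and center $b$, such that $\bis(u,v)$ is a line. This line contains $b$. It also contains the midpoint of $[u,v]$, so it meets the edge. By Lemma \ref{le:DefinableBisectors}(b), there are $O(1)$ possible lines through $b$. Each of them meets at most four edges on any circle around $b$. The number of such edges is thus $O(nt)$, which is at most $I/8$. We delete them.

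\parag{Crowded edges.}
Take the family $\sets$, the angular orders, and the runs from Lemma \ref{le:Cover}. An ordered pair $(u,b)$ of distinct points of $\pts$ is \emph{crowded} if at least $L$ of the runs at $u$ begin fewer than $2w$ steps from $b$. The first entry of a run is this close to fewer than $4w$ points $b$. Hence, the number of crowded pairs is at most
\[ \frac{4w}{L}\sum_u s_u=O\left(\frac{n^2}{L}\right). \]
For each crowded pair $(u,b)$, we delete the at most two edges that have center $b$ and endpoint $u$. We fix $L$ to be an integer constant large enough that at most $I/8$ edges are deleted in this step.

\parag{Edges of high multiplicity.}
Set $k=\lceil Ct^{1/3}\rceil$, for a large constant $C$. Let $S$ be the set of pairs $\{u,v\}$ that are still joined by an edge and satisfy $|N(u,v)|\ge k$.

Consider $\{u,v\}\in S$, and let $b$ be the center of a surviving edge between these points. By Lemma \ref{le:Narrow}(b), every point of $N(u,v)$ is fewer than $2w$ steps from $b$ in the angular order at $u$. Since $(u,b)$ is not crowded, $N(u,v)$ meets at most $L$ runs. Thus, some $X\in\sets$ satisfies
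\[ |X\cap\bis(u,v)|\ge|N(u,v)|/L\ge k/L. \]
We assign $\{u,v\}$ to one such $X$.

Let $\Gamma_X$ be the set of bisectors of the pairs assigned to $X$, and write $J_X=I(X,\Gamma_X)$. None of these bisectors is a line, so different pairs have different bisectors by Lemma \ref{le:DefinableBisectors}(a). It follows that
\[ \sum_{\{u,v\}\in S}|N(u,v)|\le L\sum_{X\in\sets}J_X. \]
We have $|X|=O(t)$ and $|\Gamma_X|\le LJ_X/k$. Lemma \ref{le:DefinableBisectors}(c) gives
\[ J_X=O\left(t^{4/7}(J_X/k)^{6/7}+t+J_X/k\right). \]
Since $k$ is large, the last term can be absorbed into the left-hand side. Rearranging leads to $J_X=O(t^4/k^6+t)$, and so
\[ \sum_{\{u,v\}\in S}|N(u,v)|=O\left(\frac{n^2}{t^2}\left(\frac{t^4}{k^6}+t\right)\right)=O\left(\frac{n^2}{C^6}+\frac{n^2}{t}\right). \]
When $C$ and $n$ are large enough, this is at most $I/8$. We delete all surviving edges between the pairs of $S$.

\parag{Completing the proof.}
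At least $I/2=\Omega(n^2)$ edges survive, which is more than $5kn$. Any two vertices are joined by fewer than $k$ of them. Lemma \ref{le:Crossing} and \eqref{eq:CrossingUpper} imply that
\[ \frac{n^6}{kn^2}=O(n^2t^2). \]
Since $k=O(t^{1/3})$, we get $t^{7/3}=\Omega(n^2)$. That is, $t=\Omega(n^{6/7})$.
\end{proof}

Next, we move from norms to geodesic distances.
\vspace{2mm}

\noindent{\bf Corollary \ref{co:Surfaces}.}
\emph{Let $M$ be a smooth compact connected Riemannian surface without boundary. Under the geodesic distance, every set $\pts$ of $n\ge 2$ points in $M$ contains a point $u$ with $D(u,\pts)=\Omega_M(n^{4/5})$.}

\begin{proof}
By compactness and the existence of convex neighborhoods (see \cite[Chapter 3]{dC92}), there is $\rho>0$ with the following properties. The injectivity radius of $M$ exceeds $2\rho$. In every open ball of radius $\rho$, any two points are joined by exactly one geodesic inside the ball, and this geodesic is the unique shortest path between them in $M$.

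Cover $M$ by $O_M(1)$ open balls of radius $\rho/3$. One of them contains a set $\pts'$ of $\Omega_M(n)$ points of $\pts$. We may assume that $|\pts'|\ge 2$, since otherwise $n=O_M(1)$. Let $U$ be the concentric open ball of radius $\rho$. Every circle that is centered at a point of $\pts'$ and passes through another point of $\pts'$ lies in $U$. We check that the arguments of Section \ref{sec:General} apply to these circles.

Let $[x,y]$ be the geodesic in $U$ from $x$ to $y$, and let a \emph{line} be a maximal geodesic in $U$. Uniqueness of shortest paths gives \eqref{eq:Strict}. In normal coordinates centered at any $x\in U$, the set $U$ is star-shaped, the lines through $x$ are straight, and the circles around $x$ are round. We define rays, angles, double wedges, and angular orders at $x$ in these coordinates. In particular, each of our circles is a simple closed curve that meets every ray from its center once.

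Every line splits $U$ into two sides. Two distinct lines meet at most once, and they cross where they meet. Hence, each closed side of a line contains the segment between any two of its points. Moreover, a line meets $[x,y]$ exactly when it contains $x$ or $y$ or separates them. In that case it meets every arc in $U$ from $x$ to $y$.

Finally, fix an orientation of the disk $U$. For a triple that is not on a line, let $\chi(x,y,z)=\pm1$ be the orientation of the simple closed curve formed by $[x,y]$, $[y,z]$, and $[z,x]$. For other triples, set $\chi(x,y,z)=0$. This value is invariant under cyclic shifts, and it records on which side of the directed line $xy$ the point $z$ lies. It thus agrees with the usual orientation in normal coordinates at $x$.

These are the only geometric facts used in Lemmas \ref{le:TwoCircles}, \ref{le:Wedge}, and \ref{le:Narrow}. Since $U$ is homeomorphic to the plane, \eqref{eq:CrossingUpper} holds as well. The proofs of Theorem \ref{th:Rich} and Corollary \ref{co:Applications}(a) therefore apply, with $\pts'$ as both the set of points and the set of centers. They give a point $u\in\pts'$ with $D(u,\pts)\ge D(u,\pts')=\Omega_M(n^{4/5})$.
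\end{proof}

We end with the construction.
\vspace{2mm}

\noindent{\bf Proposition \ref{pr:Example}.}
\emph{There is a strictly convex norm whose unit circle is not an ellipse, and under which, for every $n\ge 2$, some set of $n$ points spans $O(n/\sqrt{\log n})$ distinct distances.}

\begin{proof}
Consider the norm
\[ \|(x,y)\|=\max\left\{\sqrt{x^2+2y^2},\ \sqrt{2x^2+y^2}\right\}. \]
Its unit disk is the intersection of two elliptic disks, so the norm is strictly convex. The unit circle has corners on the lines $y=\pm x$, so it is not an ellipse.

Take any $n$ points of the grid $\{1,\ldots,\lceil\sqrt n\rceil\}^2$. Every squared distance between them is at most $3n$ and has the form $a^2+2b^2$ with integers $a$ and $b$. By a theorem of Bernays \cite{Ber12}, only $O(N/\sqrt{\log N})$ positive integers up to $N$ have this form.
\end{proof}

\end{document}
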